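\documentclass[12pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\wh}{\widehat}
\newcommand{\ult}{\natural}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Greenberg's theorem for Mahler equations}
\author{Claude}
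\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong approximation theorem for algebraic difference equations over
valuation rings of characteristic zero with a contracting endomorphism. The value
group is arbitrary. For systems of nonlinear Mahler equations the bound is linear and
computable. Hence one can decide whether such a system has a solution in $\CC[[t]]$,
and every formal solution is a limit of convergent ones. In characteristic $p$, for
the substitution $t\mapsto t^\ell$ with $\ell$ not a power of $p$, solvability is
undecidable and there is in general no recursive bound.
\smallskip\\
{\slshape 2020 Mathematics Subject Classification:} 13B40, 12H10, 12L05, 13F30, 39B12.
\end{abstract}

\section{Introduction}

\subsection{Notations}\label{notations}

Let $R$ be a valuation ring which is not a field. We write $\fm$ for its maximal ideal,
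$K$ for its fraction field and $\ord:K^*\to\Gamma$ for the valuation. The completions
are $\wh R$ and $\wh K$. For $\alpha\in\Gamma^+=\{\gamma\in\Gamma\mid\gamma\geq0\}$,
let $I_\alpha$ be the ideal of elements of order at least $\alpha$, and let
$R_\alpha=R/I_\alpha$.

An injective ring endomorphism $\sigma$ of $R$ is \emph{contracting} if
\[
\sigma(x)\in x^2R\qquad\text{for all }x\in R .
\]
Such a $\sigma$ acts on each $R_\alpha$ and extends to $K$, $\wh R$ and $\wh K$. It
induces an increasing endomorphism of $\Gamma$, again written $\sigma$, with
$\sigma\alpha\geq2\alpha$ for $\alpha\in\Gamma^+$. The basic example is the Mahler
operator $f(t)\mapsto f(t^\ell)$ on $k[[t]]$, where $k$ is a field and $\ell\geq2$.

A \emph{$\sigma$-polynomial} in $n$ unknowns is a polynomial in variables $X_i^{(j)}$,
with $1\leq i\leq n$ and $j\geq0$. Its \emph{order} is the largest $j$ that occurs. It
is evaluated at $x=(x_1,\dots,x_n)$ by substituting $\sigma^j(x_i)$ for $X_i^{(j)}$. A
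\emph{$\sigma$-system} is a finite family $F$ of $\sigma$-polynomials. If $B$ is a ring
such as $R$, $R_\alpha$ or $\wh R$, then $\cX(B)\subset B^n$ denotes the set of
solutions of $F=0$.

We shall use two conditions on $(R,\sigma)$.
\begin{itemize}
\item[(H)] If $G_1,\dots,G_n$ are $\sigma$-polynomials in $n$ unknowns with all
coefficients in $\fm$, then the equations $x_i=G_i(x)$ have a solution in $R^n$.
\item[(S)] The subfields $K$ and $\sigma(\wh K)$ of $\wh K$ are algebraically disjoint
over $\sigma(K)$. That is, elements of $K$ which are algebraically independent over
$\sigma(K)$ remain so over $\sigma(\wh K)$.
\end{itemize}
They replace the two hypotheses of \cite{MB}, namely that $R$ be Henselian and that
$\wh K/K$ be separable. Condition (S) is trivially true if $R$ is complete, or if $K$
is algebraic over $\sigma(K)$. Condition (H) holds for formal power series, convergent
power series and Hahn series (Lemma \ref{fixed}).

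\begin{thm}[strong approximation]\label{main}
Let $R$ have characteristic zero, and let $\sigma$ be a contracting endomorphism
satisfying \textup{(H)} and \textup{(S)}. For every $\sigma$-system over $R$ there are
$r\in\NN$ and $\delta\in\Gamma^+$ such that
\begin{equation}\label{SA}
\im\bigl(\cX(R_{\sigma^r\alpha+\delta})\to\cX(R_\alpha)\bigr)
=\im\bigl(\cX(R)\to\cX(R_\alpha)\bigr)\qquad\text{for all }\alpha\in\Gamma^+ .
\end{equation}
\end{thm}

\begin{cor}\label{cors}
Under the hypotheses of Theorem \ref{main}:
\begin{itemize}
\item[\textup{(i)}] \textup{(weak approximation)} $\cX(R)$ is dense in $\cX(\wh R)$;
\item[\textup{(ii)}] \textup{(infinitesimal Hasse principle)} if
$\cX(R_\alpha)\neq\emptyset$ for all $\alpha$, then $\cX(R)\neq\emptyset$;
\item[\textup{(iii)}] \textup{(closed image)} the image of $\cX(R)$ under a coordinate
projection $R^n\to R^e$ is closed.
\end{itemize}
\end{cor}

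\begin{proof}
A point of $\cX(\wh R)$ gives a point of every $\cX(R_\beta)$, so (i) follows from
\eqref{SA}. The case $\alpha=0$ of \eqref{SA} gives (ii). If $b\in R^e$ lies in the
closure of the image, then the system $F(b,Z)=0$ in the remaining unknowns $Z$ is
solvable modulo every $I_\alpha$. So (iii) follows from (ii).
\end{proof}

\begin{cor}[convergent solutions]\label{conv}
Let $\varphi\in t^2\CC\{t\}$ be nonzero, and let $\sigma(f)=f\circ\varphi$. Every formal
solution of a $\sigma$-system over $\CC\{t\}$ is a $t$-adic limit of convergent
solutions.
\end{cor}

\begin{proof}
The ring $\CC\{t\}$ satisfies (H) by Lemma \ref{fixed}. It satisfies (S) because it is
finite over $\CC\{\varphi\}$. Apply Corollary \ref{cors}\,(i).
\end{proof}

Over $k[[t]]$ the bound in \eqref{SA} is linear. It is also uniform and effective, in
the following sense. Let $\varphi\in t^2k[t]$ be nonzero, let $\sigma(f)=f\circ\varphi$,
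and let $F$ be a $\sigma$-system over $k[t]$. We say that $(\varphi,F)$ has \emph{size
at most $D$} if $D$ bounds the degree of $\varphi$, the number of equations, the number
of unknowns, the orders of the equations, and their total degrees in $t$ and the
$X_i^{(j)}$.

\begin{thm}[effective strong approximation]\label{effective}
One can compute from $D$ two integers $r\geq1$ and $p_0$ with the following property.
Let $k$ be a field of characteristic $0$ or $>p_0$. Let $(\varphi,F)$ have size at most
$D$ over $k$, and put $\ell=\ord\varphi$. Then, for every $\alpha\in\NN$, each solution
of $F=0$ modulo $t^{\ell^r\alpha+r}$ is congruent modulo $t^\alpha$ to a solution in
$k[[t]]^n$.
\end{thm}

\begin{cor}[decidability]\label{decide}
Let $k$ be $\CC$, $\RR$ or $\QQ_p$. There is an algorithm which, given $(\varphi,F)$
with coefficients in $\QQ$, decides whether $F=0$ has a solution in $k[[t]]^n$.
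Moreover, for a given $(\varphi,F)$ with coefficients in $\ZZ$ and all large primes
$p$, solvability in $\overline{\FF}_p[[t]]$ is equivalent to solvability in $\CC[[t]]$.
\end{cor}

\begin{proof}
Take $\alpha=0$ in Theorem \ref{effective}. The system is solvable if and only if it is
solvable modulo $t^r$. This is a finite system of polynomial equations over $k$ in $nr$
unknowns, and solvability of such systems is decidable over the three fields listed. The
last assertion follows from the Lefschetz principle, applied to this finite system.
\end{proof}

The restriction on the characteristic cannot be removed. Let us call
$\beta:\NN\to\NN$ a \emph{Greenberg function} for a system over $k[[t]]$ if
$\beta(\alpha)\geq\alpha$ and each solution modulo $t^{\beta(\alpha)}$ is congruent
modulo $t^\alpha$ to an exact solution.

\begin{thm}[positive characteristic]\label{charp}
Let $k$ be a field of characteristic $p>0$, and let $\ell\geq2$ be an integer which is
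not a power of $p$. Let $\sigma$ be the operator $f(t)\mapsto f(t^\ell)$ on $k[[t]]$.
\begin{itemize}
\item[\textup{(i)}] No algorithm decides whether a $\sigma$-system over $\FF_p[t]$ has
a solution in $k[[t]]$. This remains true for systems whose equations are additive up
to a constant term.
\item[\textup{(ii)}] There is an additive $\sigma$-system over $\FF_p[t]$ which has no
recursive Greenberg function.
\end{itemize}
\end{thm}

Nor can one allow inequations in Corollary \ref{decide}:

\begin{prop}\label{ineq}
Let $k$ have characteristic zero, let $\ell$ be a prime, and let $\sigma(f)=f(t^\ell)$.
No algorithm decides whether a $\sigma$-system over $\ZZ[t]$ has a solution in $k[[t]]$
with $x_1\neq0$.
\end{prop}

\begin{rems}
(a) For finite $k$, the condition on $\ell$ in Theorem \ref{charp} is exact. Suppose
$\ell$ is a power of $p$, and take coordinates in an $\FF_p$-basis of $k$. Then $\sigma$
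acts on each coordinate by $x\mapsto x^\ell$, so a $\sigma$-system is an ordinary
polynomial system over $\FF_p[[t]]$. It has a linear Greenberg function \cite{Gr}, and
its solvability is decidable \cite{BDLD}.

(b) Condition (S) is necessary for weak approximation. An algebraic relation over
$\sigma(\wh K)$ between elements $c_1,\dots,c_d$ of $K$ gives a nonzero solution in
$\wh R$ of an equation $\sum_I\sigma(x_I)\,c^I=0$. Approximating this solution gives a
nontrivial relation over $\sigma(K)$.

(c) Some contraction hypothesis is needed. On $\CC[[t]]$ let $\sigma(t)=qt$, where
$q\neq0$ is not a root of unity, and consider the system
\[
\sigma a=a,\qquad (1-t)(\sigma x-ax)=1 .
\]
For each $n$ there is a solution modulo $t^n$ with $a=q^n$, but no exact solution with
$a\equiv q^n\bmod t$. So this system has no Greenberg function.
\end{rems}

\subsection{Related results}

For ordinary polynomial equations, strong approximation is due to Greenberg \cite{Gr}
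over discrete valuation rings and to Moret-Bailly \cite{MB} over general ones. Denef and
Lipshitz \cite{DL} proved that the existence of a power series solution of a system of
algebraic ordinary differential equations is decidable, and that the existence of a
nonzero solution is not. Corollary \ref{decide} and Proposition \ref{ineq} are the
counterparts for Mahler equations. B\'elair \cite{Bel} proved an approximation theorem
for equations involving the Frobenius of the Witt vectors, which is an isometry.

Contracting operators on valued fields were studied by Hrushovski \cite{Hr}, Azgin
\cite{Az} and Pal \cite{Pal}. Their results on first-order theories do not apply to
$\CC[[t]]$, where $\sigma$ is not surjective and acts trivially on the residue field.
Indeed, by Proposition \ref{ineq}, the existential theory of this difference ring is
undecidable. For Mahler equations in a single unknown, B\'ezivin \cite{Bez} proved a
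convergence theorem for formal solutions, and \cite{CDDM} gives algorithms in the linear
case. I know of no earlier approximation theorem or decision procedure for general
nonlinear systems.

Several ideas below are borrowed.
\begin{itemize}
\item The reduction to a lifting problem in an ultrapower, and the computation of bounds
by a search for proofs, come from Becker, Denef, Lipshitz and van den Dries
\cite{BDLD}. We use the reduction in the form given in \cite{MB}.
\item Lemma \ref{norms} adapts the comparison of norms in \cite[\S3.1]{MB}.
\item Newton's method for a contracting operator appears in \cite{Hr,Az}.
\item Theorem \ref{charp} uses Conway's simulation of counter machines by Collatz maps
\cite{Con}, and the translation of such maps into functional equations, as in Berg and
Meinardus \cite{BM}.
\item Proposition \ref{ineq} transposes an argument of Pheidas \cite{Ph}.
\end{itemize}
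The main new step is the lifting theorem \ref{lifting}. Newton's method solves only a
chosen subsystem, and we show that contraction then forces all the other equations to
hold. No finiteness theorem for difference ideals is needed.

\subsection{What is not proved}

The central open problem in this subject is whether the full first-order theory of
$\FF_q((t))$ is decidable; see \cite{ADF,AF} for work on its existential part. I have
not been able to solve it, and the results of this paper fall short of that aim and do
not bear on it. Mahler equations in several variables are not treated either.

\subsection{Organization of the paper}

Section \ref{basic} sets up the ultrapowers and derives Theorem \ref{main} from two
statements, the disjointness theorem \ref{disjoint} and the lifting theorem
\ref{lifting}. These are proved in Section \ref{proofs}. Section \ref{app} contains the
proof of Theorem \ref{effective}, and Section \ref{undec} those of Theorem \ref{charp}
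and Proposition \ref{ineq}.

\section{Basic constructions}\label{basic}

\subsection{Fixed points}

\begin{lem}\label{fixed}
Let $\sigma$ be contracting. Condition \textup{(H)} holds in each of the following
cases:
\begin{itemize}
\item[\textup{(i)}] $R$ is complete of height one;
\item[\textup{(ii)}] $R$ is spherically complete;
\item[\textup{(iii)}] $R=\CC\{t\}$ and $\sigma(f)=f\circ\varphi$, with
$0\neq\varphi\in t^2\CC\{t\}$.
\end{itemize}
\end{lem}

\begin{proof}
The finitely many coefficients of $G=(G_1,\dots,G_n)$ lie in $\pi R$ for some nonzero
$\pi\in\fm$. Give a tuple the least order of its entries. Since $\sigma$ does not
decrease orders,
\[
\ord\bigl(G(x)-G(y)\bigr)\geq\ord\pi+\ord(x-y)\qquad(x,y\in R^n).
\]
Case (i) now follows from Banach's fixed point theorem. Case (ii) follows from its
ultrametric version \cite{PC}: a strictly contracting self-map of a nonempty spherically
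complete ultrametric space has a fixed point.

In case (iii), for small $\rho>0$ the map $\varphi$ sends the disc $|t|<\rho$ into
itself, and the coefficients of $G$ are $O(\rho)$ on this disc. Consider the Banach
space of $n$-tuples of bounded holomorphic functions on the disc. If $\rho$ is small
enough, $G$ is a contraction of its closed unit ball, and so has a fixed point.
\end{proof}

\subsection{Stable prime ideals}\label{primes}

Let $V$ be a valuation ring with a contracting endomorphism $\sigma$. A convex subgroup
$C$ of its value group is called \emph{stable} if $\sigma C\subset C$. Put
\[
P_C=\{x\in V\mid \ord x>\gamma\text{ for all }\gamma\in C\}.
\]
This is a prime ideal. We have $\sigma(P_C)\subset P_C$ because $\sigma$ is contracting.
If $C$ is stable, then also $\sigma^{-1}(P_C)=P_C$. In that case $\sigma$ induces an
injective endomorphism of $V/P_C$, and it extends to the local ring $V_{P_C}$, whose
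maximal ideal is $P_C$.

\subsection{Ultrapowers}

Let $\cU$ be an ultrafilter on a set $W$. We write $R_\ult$ and $\Gamma_\ult$ for the
corresponding ultrapowers of $R$ and $\Gamma$. By \L o\'s' theorem, $R_\ult$ is a
valuation ring with group $\Gamma_\ult$, and $\sigma$ induces a contracting endomorphism
of it. Condition (H) is a list of first-order sentences, so it passes from $R$ to
$R_\ult$.

Let $C\subset\Gamma_\ult$ be a stable convex subgroup containing $\Gamma$. Then
$R\cap P_C=0$. Hence the field
\[
K^C=\Frac(R_\ult/P_C)
\]
is an extension of $K$, and $\sigma$ acts on it.

\begin{thm}[disjointness]\label{disjoint}
If \textup{(S)} holds, then $K$ and $\sigma(K^C)$ are algebraically disjoint over
$\sigma(K)$.
\end{thm}

We state the second result for an arbitrary valuation ring, since Section \ref{app}
needs it in that form.

\begin{thm}[lifting]\label{lifting}
Let $V$ be a valuation ring of characteristic zero with a contracting endomorphism
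$\sigma$ satisfying \textup{(H)}. Let $C\neq0$ be a stable convex subgroup of its value
group, and put $P=P_C$. Let $A\subset V$ be a subring with $\sigma(A)\subset A$ and
$A\cap P=0$. Put $L=\Frac A$ and $L'=\Frac(V/P)$, and assume that $L$ and $\sigma(L')$
are algebraically disjoint over $\sigma(L)$.

Then, for every $\sigma$-system over $A$, the map $\cX(V)\to\cX(V/P)$ is surjective.
\end{thm}

\subsection{Proof of Theorem \ref{main} (from Theorems \ref{disjoint} and \ref{lifting})}

Suppose that \eqref{SA} fails for every pair $w=(r,\delta)$ in $W=\NN\times\Gamma^+$.
For each $w$ we can then choose $\alpha_w\in\Gamma^+$ and $x_w\in R^n$ such that
\[
\ord F(x_w)\geq\sigma^r\alpha_w+\delta,
\]
while no element of $\cX(R)$ is congruent to $x_w$ modulo $I_{\alpha_w}$.

Choose an ultrafilter $\cU$ on $W$ that contains all the sets
$\{(r,\delta)\mid r\geq r_0,\ \delta\geq\delta_0\}$. Let $\alpha\in\Gamma_\ult$ and
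$x\in R_\ult^n$ be the classes of $(\alpha_w)$ and $(x_w)$. Put
\[
C=\bigl\{\gamma\in\Gamma_\ult\bigm| |\gamma|\leq\sigma^r\alpha+\delta
\text{ for some }r\in\NN,\ \delta\in\Gamma^+\bigr\}.
\]
Since $2\sigma^r\alpha\leq\sigma^{r+1}\alpha$, this is a convex subgroup. It is stable,
and it contains $\Gamma$ and $\alpha$.

By the choice of $\cU$, we have $\ord F(x)\geq\sigma^r\alpha+\delta$ for all $r\in\NN$
and $\delta\in\Gamma^+$. As $\Gamma\neq0$, it follows that $F(x)\equiv0\bmod P_C$.
Theorem \ref{disjoint} allows us to apply Theorem \ref{lifting} with $V=R_\ult$ and
$A=R$. We obtain $y\in R_\ult^n$ with $F(y)=0$ and $y\equiv x\bmod P_C$. In particular
$\ord(y-x)\geq\alpha$.

Represent $y$ by a family $(y_w)$. For $\cU$-almost all $w$ we have $F(y_w)=0$ and
$y_w\equiv x_w\bmod I_{\alpha_w}$. This contradicts the choice of $x_w$. \qed

\section{Proof of Theorems \ref{disjoint} and \ref{lifting}}\label{proofs}

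\subsection{Proof of the disjointness theorem}

\begin{lem}\label{norms}
Assume that $R$ is complete. Let $c_1,\dots,c_d\in K$ be linearly independent over
$\sigma(K)$. There is $\lambda\in\Gamma$ such that, for all $x\in R^d$ and all $j$,
\[
\ord\Bigl(\sum_i c_i\,\sigma(x_i)\Bigr)\leq\ord\sigma(x_j)+\lambda .
\]
\end{lem}

\begin{proof}
The subgroup $\sigma\Gamma$ is cofinal in $\Gamma$. So the valuation topology of
$\sigma(K)$ is the topology induced from $K$. The field $\sigma(K)$ is complete for this
topology, being isomorphic to $K$.

Over a complete nondiscrete valued field, a finite-dimensional Hausdorff topological
vector space has the product topology \cite[VI, \S5, no.~2, Prop.~4]{Bou}. We apply this
to $\bigoplus_i\sigma(K)c_i\subset K$. It gives $\lambda\in\Gamma$ such that
$\ord\sum c_i\sigma(x_i)\geq\lambda$ implies that all the $x_i$ lie in $\fm$.

Now let $x\neq0$. It suffices to treat an index $j$ for which $\ord x_j$ is minimal. The
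vector $x/x_j$ has a unit coordinate, so $\ord\sum c_i\sigma(x_i/x_j)<\lambda$.
Multiplying by $\sigma(x_j)$ gives the inequality.
\end{proof}

Suppose first that $R$ is complete. We show that $K$ and $\sigma(K^C)$ are even
\emph{linearly} disjoint over $\sigma(K)$. Let $c_1,\dots,c_d\in R$ be linearly
independent over $\sigma(K)$. The inequality of Lemma \ref{norms} remains valid for
$x\in R_\ult^d$, with the same $\lambda$. If some $x_j$ is not in $P_C$, the right-hand
side lies in $C$, because $C$ is stable and contains $\Gamma$. Hence
$\sum c_i\sigma(x_i)\notin P_C$. So the $c_i$ are linearly independent over
$\sigma(R_\ult/P_C)$, and therefore over $\sigma(K^C)$.

In general, $R$ and $\wh R$ have the same value group, and there is an inclusion
$K^C\subset\wh K^C$ compatible with $\sigma$. Take elements of $K$ which are
algebraically independent over $\sigma(K)$. By (S), their monomials are linearly
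independent over $\sigma(\wh K)$. By the complete case, these monomials are linearly
independent over $\sigma(\wh K^C)$, which contains $\sigma(K^C)$. \qed

\subsection{Local equations}\label{localeq}

We now use the notations of Theorem \ref{lifting}. Fix $\bar a\in\cX(V/P)$, and let $m$
bound the orders of the members of $F$. Consider the polynomial rings
\[
S_0=L[X^{(0)},\dots,X^{(m)}],\qquad
S_1=L[X^{(1)},\dots,X^{(m+1)}],\qquad
S=L[X^{(0)},\dots,X^{(m+1)}].
\]
Let $\fp_0\subset S_0$, $\fp_1\subset S_1$ and $\fp\subset S$ be the prime ideals of
$\sigma$-polynomials vanishing at $\bar a$. Thus $F\subset\fp_0\subset\fp$.

For $Q\in S_0$, define $Q^\sigma\in S_1$ by applying $\sigma$ to the coefficients and
raising all upper indices by one. Then $Q^\sigma(x)=\sigma(Q(x))$. Choose generators
$Q_1,\dots,Q_e$ of $\fp_0$.

\begin{lem}\label{generators}
After renumbering the unknowns, there are $c\leq n$ and elements $H_1,\dots,H_c$ of
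$\fp$, with coefficients in $A$, such that:
\begin{itemize}
\item[\textup{(i)}] $H_i$ involves none of $X_1^{(0)},\dots,X_c^{(0)}$ except
$X_i^{(0)}$, and $\dfrac{\partial H_i}{\partial X_i^{(0)}}(\bar a)\neq0$;
\item[\textup{(ii)}] the maximal ideal of $S_\fp$ is generated by
$Q_1^\sigma,\dots,Q_e^\sigma,H_1,\dots,H_c$.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=\dim S_0/\fp_0$. The algebra $S_1/(Q_1^\sigma,\dots,Q_e^\sigma)$ is the base
change of the domain $S_0/\fp_0$ along $\sigma:L\to L$. All its irreducible components
therefore have dimension $d$. It is reduced, because the characteristic is zero.

Let $E=L(\sigma\bar a,\dots,\sigma^{m+1}\bar a)$ be the residue field of $\fp_1$. The
disjointness hypothesis gives
\[
\trdeg_LE=\trdeg_{\sigma(L)}\sigma\bigl(L(\bar a,\dots,\sigma^m\bar a)\bigr)=d .
\]
So $\fp_1$ is a minimal prime over the radical ideal $(Q_1^\sigma,\dots,Q_e^\sigma)$.
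Consequently the $Q_j^\sigma$ generate the maximal ideal of $(S_1)_{\fp_1}$.

Renumber the unknowns so that $\bar a_{c+1},\dots,\bar a_n$ is a transcendence basis of
$E(\bar a)$ over $E$, and put $E'=E(\bar a_{c+1},\dots,\bar a_n)$. By the previous
paragraph, $S_\fp/(Q_1^\sigma,\dots,Q_e^\sigma)$ is a localization of
$E'[X_1^{(0)},\dots,X_c^{(0)}]$.

For $i\leq c$, take the minimal polynomial of $\bar a_i$ over $E'$. Clearing
denominators gives $H_i\in\fp$ with coefficients in $A$. Minimal polynomials are
separable in characteristic zero, which gives (i). For the same reason,
$E'[X_1^{(0)},\dots,X_c^{(0)}]/(H_1,\dots,H_c)$ is a finite product of fields. Its
localization at a prime ideal is a field, which gives (ii).
\end{proof}

\subsection{Proof of the lifting theorem}

We first solve the equations $H_i=0$, and then show that the solution satisfies all of
$\fp_0$.

\begin{lem}\label{newton}
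There is a lift $b\in V^n$ of $\bar a$ with $H_1(b)=\dots=H_c(b)=0$.
\end{lem}

\begin{proof}
Let $a\in V^n$ be any lift of $\bar a$, and put
$\Delta_i=(\partial H_i/\partial X_i^{(0)})(a)$. Then $H_i(a)\in P$ and
$\Delta_i\notin P$. Let $y$ generate the ideal $(H_1(a),\dots,H_c(a))$ of $V$. We may
assume $y\neq0$. Since $C\neq0$, we can choose a nonunit $\pi\in V\setminus P$. Put
\[
\varepsilon=\frac{y}{\pi\,\Delta_1\cdots\Delta_c}.
\]
The order of the denominator lies in $C$. So $\varepsilon$ and all the
$\varepsilon/\Delta_i$ belong to $P$. Also $H_i(a)/(\varepsilon\Delta_i)\in\pi V$.

We look for $b$ in the form $a+\varepsilon(h_1,\dots,h_c,0,\dots,0)$, with $h\in V^c$.
Since $\sigma$ is contracting, $\sigma^j(\varepsilon)\in\varepsilon^2V$ for all
$j\geq1$. Taylor's formula and Lemma \ref{generators}\,(i) therefore give
\[
H_i(b)=H_i(a)+\varepsilon\Delta_ih_i+\varepsilon^2T_i(h),
\]
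where $T_i$ is a $\sigma$-polynomial over $V$. The equations $H_i(b)=0$ become
\[
h_i=-\frac{H_i(a)}{\varepsilon\Delta_i}-\frac{\varepsilon}{\Delta_i}\,T_i(h)
\qquad(1\leq i\leq c).
\]
All the coefficients on the right are nonunits of $V$, so (H) provides a solution.
\end{proof}

Let $b$ be as in Lemma \ref{newton}. The local ring $V_P$ contains $L$, and its residue
field is $L'$. So evaluation at $b$ is a local homomorphism $S_\fp\to V_P$. In
particular, all the $Q_j(b)$ lie in $P$. Let $z\in P$ generate the ideal
$(Q_1(b),\dots,Q_e(b))$ of $V$.

Each $Q_j$ belongs to $\fp$. By Lemma \ref{generators}\,(ii), it is an $S_\fp$-linear
combination of the $Q_{j'}^\sigma$ and the $H_i$. We evaluate at $b$, using
\[
H_i(b)=0,\qquad Q_{j'}^\sigma(b)=\sigma\bigl(Q_{j'}(b)\bigr)\in\sigma(z)V .
\]
This gives $Q_j(b)\in\sigma(z)V_P$ for all $j$. Hence
\[
z\in\sigma(z)V_P\subset z^2V_P .
\]
Since $z$ is not a unit of $V_P$, this forces $z=0$. Thus $\fp_0$ vanishes at $b$, and
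so $F(b)=0$. This proves Theorem \ref{lifting}. \qed

\section{Application: effective bounds over power series rings}\label{app}

\subsection{An elementary class}

Consider the language of rings with a function symbol $\sigma$, a constant $t$ and a
unary predicate $k$. Let $T$ be the theory which says the following:
\begin{itemize}
\item the ring is a valuation ring, and $t$ is a nonzero nonunit;
\item $\sigma$ is a contracting endomorphism satisfying (H);
\item $k$ is a subfield on which $\sigma$ is the identity;
\item $p\neq0$, with one axiom for each prime $p$.
\end{itemize}
This is a recursive set of axioms.

Fix $D$. For $r\geq1$, let $\theta_r$ be the sentence which says: for every pair
$(\varphi,F)$ of size at most $D$ over $k$ such that $\sigma(t)=\varphi(t)$, and for all
$a$ and $x$,
\[
F(x)\equiv0\bmod\sigma^r(a)\,t^r\quad\Longrightarrow\quad
\exists y\ \bigl(F(y)=0\ \text{ and }\ y\equiv x\bmod a\bigr).
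\]

\begin{prop}\label{provable}
Some $\theta_r$ is a consequence of $T$.
\end{prop}

\begin{proof}
Suppose not. Note that $\sigma^r(a)t^r$ divides $\sigma^{r+1}(a)t^{r+1}$. By
compactness, there is a model $V$ of $T$, together with $(\varphi,F)$, $a$ and $x$, such
that $\sigma(t)=\varphi(t)$ and
\[
F(x)\equiv0\bmod\sigma^r(a)t^r\qquad\text{for all }r,
\]
but no solution of $F=0$ is congruent to $x$ modulo $a$. We have $a\neq0$, since
otherwise $x$ itself would be such a solution.

The nonzero elements of $k$ are units. So the order of a nonzero polynomial in $t$ over
$k$ is a multiple of $\ord t$. Put
\[
C=\{\gamma\mid|\gamma|\leq\sigma^r(\ord a)+r\ord t\text{ for some }r\}.
\]
This is a nonzero convex subgroup. It is stable, because $\ord\varphi(t)\leq D\ord t$.
We have $F(x)\equiv0\bmod P_C$ and $P_C\subset aV$.

The subring $A=k[t]$ is preserved by $\sigma$, and $A\cap P_C=0$. Its fraction field
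$L=k(t)$ is algebraic over $\sigma(L)=k(\varphi(t))$, so the disjointness hypothesis of
Theorem \ref{lifting} holds trivially. That theorem gives a solution congruent to $x$
modulo $P_C$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{effective}}

Enumerate the formal proofs from $T$ until a proof of some $\theta_r$ appears. This
search terminates, by Proposition \ref{provable} and the completeness theorem. The proof
found uses only finitely many of the axioms $p\neq0$. Let $p_0$ bound the primes
involved.

Let $k$ have characteristic $0$ or $>p_0$, and let $(\varphi,F)$ have size at most $D$.
By Lemma \ref{fixed}\,(i), the ring $k[[t]]$ with $\sigma(f)=f\circ\varphi$ satisfies
every axiom used in the proof. So it satisfies $\theta_r$. It remains to take
$a=t^\alpha$ and to note that $\sigma^r(t^\alpha)\,t^r$ has order $\ell^r\alpha+r$. \qed

\section{Undecidability}\label{undec}

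We write $x[N]$ for the coefficient of $t^N$ in a series $x$.

\subsection{Two substitutions from one}

Let $k$, $p$ and $\ell$ be as in Theorem \ref{charp}. Put $\ell_1=p$, and write
$\ell=p^a\ell_2$ with $\ell_2$ prime to $p$. By hypothesis $\ell_2\geq2$. Consider the
two additive equations
\[
(E_1)\quad y=x^p,\qquad\qquad(E_2)\quad y^{p^a}=\sigma(x).
\]
Comparison of coefficients shows the following, for $i=1,2$.
\begin{itemize}
\item[(A)] If $x,y\in k[[t]]$ satisfy $(E_i)$, then $y[M]=0$ whenever
$\ell_i\nmid M$. Moreover, $y[\ell_iN]=0$ if and only if $x[N]=0$.
\item[(B)] If $x\in\FF_p[[t]]$, then $y=x(t^{\ell_i})$ satisfies $(E_i)$.
\end{itemize}
In the systems below, a symbol $\tau_ix$ stands for an extra unknown $y$, tied to $x$ by
the equation $(E_i)$.

\subsection{Counter machines}

A \emph{machine} has a finite set of states, among them an initial state $s_0$ and a
halting state $h$. A \emph{configuration} is a pair $(s,N)$, where $s$ is a state and
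$N\geq1$ is an integer, called the \emph{value}. Each state $s\neq h$ carries an
instruction of one of two types, with $i\in\{1,2\}$:
\begin{itemize}
\item[(I)] pass from $(s,N)$ to $(s',\ell_iN)$;
\item[(II)] pass from $(s,N)$ to $(s',N/\ell_i)$ if $\ell_i\mid N$, and to $(s'',N)$
otherwise.
\end{itemize}
Since $\ell_1$ and $\ell_2$ are coprime, on values $\ell_1^u\ell_2^v$ this is a
two-counter machine with counters $u$ and $v$. By Minsky's theorem \cite[Ch.~14]{Min},
there is a machine for which the set
\[
\mathcal H=\{N\geq1\mid\text{the computation starting at }(s_0,N)\text{ halts}\}
\]
is not recursive. We fix such a machine.

We attach to it an additive $\sigma$-system $F$. There is an unknown $x_s$ for each
state $s$, and there are auxiliary unknowns $z_{s,j}$. The halting state gives the
equation $x_h=0$. An instruction of type (I) at $s$ gives
\begin{equation}\label{typeI}
x_{s'}=\tau_ix_s+\sum_{j=1}^{\ell_i-1}t^j\,\tau_iz_{s,j}.
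\end{equation}
An instruction of type (II) at $s$ gives
\begin{equation}\label{typeII}
x_s=\tau_ix_{s'}+\sum_{j=1}^{\ell_i-1}t^j\,\tau_iz_{s,j},\qquad
x_{s''}=\tau_iz_{s,0}+\sum_{j=1}^{\ell_i-1}t^j\,\tau_iz_{s,j}.
\end{equation}

\begin{lem}\label{exact}
If $N\in\mathcal H$, then $x_{s_0}[N]=0$ for every solution of $F=0$ in $k[[t]]$.
\end{lem}

\begin{proof}
Suppose that the machine passes from $(s,M)$ to $(s_1,M_1)$ in one step. By (A) and
equations \eqref{typeI} and \eqref{typeII}, we have $x_s[M]=0$ if and only if
$x_{s_1}[M_1]=0$. The computation starting at $(s_0,N)$ ends in the state $h$, and
$x_h=0$.
\end{proof}

Let $B$ be a positive integer or $\infty$. Call a configuration \emph{$B$-live} if the
computation starting there never halts, or contains a configuration of value at least
$B$. The starting configuration counts as part of the computation.

\begin{lem}\label{approx}
There is a solution of $F=0$ modulo $t^B$, with entries in $\FF_p[[t]]$, in which
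\[
x_s=\sum_{(s,N)\ B\text{-live}}t^N\qquad\text{for every state }s .
\]
For $B=\infty$ it is an exact solution.
\end{lem}

\begin{proof}
Let $1\leq N<B$. Then $(h,N)$ is not $B$-live. For $s\neq h$, the configuration $(s,N)$
is $B$-live if and only if its successor is.

Define the auxiliary unknowns as follows. For an instruction of type (I), put
$z_{s,j}[M]=x_{s'}[\ell_iM+j]$. For an instruction of type (II), put
$z_{s,j}[M]=x_s[\ell_iM+j]$ for $j\geq1$, and $z_{s,0}[M]=x_{s''}[\ell_iM]$. Define all
the unknowns $\tau_ix$ by (B).

The equations $(E_i)$ then hold exactly. In degrees less than $B$, the other equations
reduce to
\begin{align*}
&x_h[N]=0;\\
&x_{s'}[\ell_iM]=x_s[M]&&\text{for type (I)};\\
&x_s[\ell_iM]=x_{s'}[M],\quad x_{s''}[N]=x_s[N]\ \ (\ell_i\nmid N)&&\text{for type (II)}.
\end{align*}
These follow from the first paragraph of the proof, all constant terms being zero.
\end{proof}

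\subsection{Proof of Theorem \ref{charp}}

(i) Given $N\geq1$, add to $F$ new unknowns $w,c_0,\dots,c_{N-1}$ and the equations
\[
x_{s_0}=\sum_{j<N}c_jt^j+t^N+t^{N+1}w,\qquad c_j^p=c_j .
\]
The last equations force $c_j\in\FF_p$, so the first one implies $x_{s_0}[N]=1$. If
$N\in\mathcal H$, the new system has no solution, by Lemma \ref{exact}. If
$N\notin\mathcal H$, it has one, by Lemma \ref{approx} with $B=\infty$. Since
$\mathcal H$ is not recursive, this proves (i).

(ii) Let $\beta$ be a Greenberg function for $F$. Let $N\in\mathcal H$, and put
$B=\beta(N+1)$. We claim that $(s_0,N)$ is not $B$-live. Otherwise Lemma \ref{approx}
gives a solution modulo $t^B$ with $x_{s_0}[N]=1$. By the definition of $\beta$, there
is then an exact solution with $x_{s_0}[N]=1$, contradicting Lemma \ref{exact}.

So a halting computation from $(s_0,N)$ takes only values less than $\beta(N+1)$. If
$\beta$ were recursive, we could decide whether $N\in\mathcal H$ by running the machine
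until it halts, repeats a configuration, or reaches a value at least $\beta(N+1)$. This
is impossible. \qed

\subsection{Proof of Proposition \ref{ineq}}

For $n,m\in\NN$, write $n\mid_\ell m$ if $m=\ell^sn$ for some $s\in\NN$. Pheidas
\cite{Ph} proved that, for $\ell$ prime, the positive existential theory of
$(\NN;0,1,+,\mid_\ell)$ is undecidable. We reduce it to our problem.

The nonzero solutions of $\sigma x=x^\ell$ in $k[[t]]$ are the monomials $ct^n$ with
$c^{\ell-1}=1$. Indeed, if $u=1+bt^j+\cdots$ with $j\geq1$ and $b\neq0$, then
$u^\ell[j]=\ell b\neq0$, whereas $(\sigma u)[j]=0$.

We represent an integer variable $n$ by a nonzero solution $x$ of this equation, with
$n=\ord x$. The constants $0$ and $1$ are represented by $1$ and $t$, and sums by
products. If $x$ and $y$ represent $n$ and $m$, we replace the condition $n\mid_\ell m$
by the equations
\begin{equation}\label{divl}
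y=xu,\qquad (x-y)\,\sigma y=x\,(y\,\sigma w-w\,\sigma y)
\end{equation}
in two new unknowns $u$ and $w$. The second equation says that
$1/y-1/x=\sigma z-z$, where $z=w/y$.

If $m=\ell^sn$, then \eqref{divl} is solved by $x=t^n$, $y=t^m$, $u=t^{m-n}$ and
$w=y\sum_{j<s}t^{-\ell^jn}$.

Conversely, suppose that \eqref{divl} holds. Then $m\geq n$. For a negative integer $e$
not divisible by $\ell$, the coefficients of the monomials $t^{e\ell^j}$, $j\geq0$, in
$\sigma z-z$ add up to zero. Apply this to $1/y-1/x$. Either $m=n=0$, or $-m$ and $-n$
lie in the same set $\{e\ell^j\mid j\geq0\}$. In both cases $n\mid_\ell m$.

So a conjunction of atomic formulas is satisfiable in $\NN$ if and only if the
corresponding $\sigma$-system has a solution in which the representing unknowns are all
nonzero. To reduce to a single inequation, introduce an unknown $x_1$ equal to their
product. \qed

\begin{thebibliography}{99}

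\bibitem{ADF} S. Anscombe, P. Dittmann and A. Fehm, Axiomatizing the existential theory
of $\FF_q((t))$, \emph{Algebra Number Theory} 17 (2023), 2013--2032.

\bibitem{AF} S. Anscombe and A. Fehm, Existential fragments of theories of henselian
valued fields, arXiv:2601.17395.

\bibitem{Az} S. Azgin, Valued fields with contractive automorphism and Kaplansky fields,
\emph{J. Algebra} 324 (2010), 2757--2785.

\bibitem{BDLD} J. Becker, J. Denef, L. Lipshitz and L. van den Dries, Ultraproducts and
approximation in local rings I, \emph{Invent. Math.} 51 (1979), 189--203.

\bibitem{Bel} L. B\'elair, Approximation for Frobenius algebraic equations in Witt
vectors, \emph{J. Algebra} 321 (2009), 2353--2364.

\bibitem{BM} L. Berg and G. Meinardus, Functional equations connected with the Collatz
problem, \emph{Results Math.} 25 (1994), 1--12.

\bibitem{Bez} J.-P. B\'ezivin, Sur une classe d'\'equations fonctionnelles non
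lin\'eaires, \emph{Funkcial. Ekvac.} 37 (1994), 263--271.

\bibitem{Bou} N. Bourbaki, \emph{Alg\`ebre commutative}, Chapitres 5 et 6, Hermann, 1964.

\bibitem{CDDM} F. Chyzak, T. Dreyfus, P. Dumas and M. Mezzarobba, Computing solutions of
linear Mahler equations, \emph{Math. Comp.} 87 (2018), 2977--3021.

\bibitem{Con} J. H. Conway, Unpredictable iterations, in \emph{Proceedings of the 1972
Number Theory Conference}, University of Colorado, Boulder, 1972, 49--52.

\bibitem{DL} J. Denef and L. Lipshitz, Power series solutions of algebraic differential
equations, \emph{Math. Ann.} 267 (1984), 213--238.

\bibitem{Gr} M. J. Greenberg, Rational points in Henselian discrete valuation rings,
\emph{Publ. Math. IH\'ES} 31 (1966), 59--64.

\bibitem{Hr} E. Hrushovski, The elementary theory of the Frobenius automorphisms,
arXiv:math/0406514.

\bibitem{Min} M. L. Minsky, \emph{Computation: Finite and Infinite Machines},
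Prentice-Hall, 1967.

\bibitem{MB} L. Moret-Bailly, An extension of Greenberg's theorem to general valuation
rings, \emph{Manuscripta Math.} 139 (2012), 153--166.

\bibitem{Pal} K. Pal, Multiplicative valued difference fields, \emph{J. Symbolic Logic}
77 (2012), 545--579.

\bibitem{Ph} T. Pheidas, An undecidability result for power series rings of positive
characteristic, \emph{Proc. Amer. Math. Soc.} 99 (1987), 364--366.

\bibitem{PC} S. Prie\ss-Crampe, Der Banachsche Fixpunktsatz f\"ur ultrametrische
R\"aume, \emph{Results Math.} 18 (1990), 178--186.

\end{thebibliography}

\end{document}
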